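\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}_{\sigma}(\Sigma)}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rt}{\mathcal{R}_t}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}

\title[Birkhoff averages on Lalley--Gatzouras repellers]{A short proof of the
conditional variational principle on Lalley--Gatzouras repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Reeve's formula for the Hausdorff
dimension of the level sets of Birkhoff averages of a continuous potential on a
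Lalley--Gatzouras repeller. The lower bound comes from the strong law of large
numbers for independent words of lengths $1,2,3,\dots$. The upper bound comes
from an explicit covering, controlled by one inequality for finite sums. Neither
half requires an approximation of the potential or a division into cases.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Birkhoff spectrum of a potential $\varphi$ on a repeller assigns to each
$\alpha\in\R$ the Hausdorff dimension of the set of points along whose orbits
$\varphi$ has average $\alpha$. For conformal repellers it is described by a
conditional variational principle; see Fan, Feng and Wu \cite{FFW}, Barreira and
Saussol \cite{BS} and Olsen \cite{Olsen}. Barral and Mensi \cite{BM} and Barral
and Feng \cite{BF} treated Bedford--McMullen carpets, where the two Lyapunov
exponents are constant. Reeve \cite{Reeve} settled the case of the carpets of
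Lalley and Gatzouras \cite{LG}, where they depend on the measure, and went on to
consider infinite alphabets \cite{Reeve2}. More recent work deals with strongly
irreducible systems \cite{BJKR} and with diagonal systems whose projections
satisfy a separation condition \cite{IKM}. Those hypotheses exclude carpets with
several rectangles in a row. The aim of this note is to simplify the proof of the
main theorem of \cite{Reeve}.

\begin{defn}[Lalley--Gatzouras systems]
Let $\I=\{1,\dots,p\}$ and $\D=\{(i,j):i\in\I,\ 1\le j\le m_i\}$, with every
$m_i\ge1$. A Lalley--Gatzouras system is a family of maps
\[
S_{ij}(x,y)=(f_{ij}(x),g_i(y))=(a_{ij}x+c_{ij},\,b_iy+d_i),\qquad (i,j)\in\D,
\]
with $0<a_{ij}\le b_i<1$, subject to two conditions. The intervals $g_i([0,1])$,
$i\in\I$, lie in $[0,1]$ and have disjoint interiors. For each fixed $i$, the
same is true of the intervals $f_{ij}([0,1])$, $1\le j\le m_i$.
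\end{defn}

Let $\sigma$ be the left shift on $\Sigma=\D^{\N}$ and let $\M$ be the set of
invariant Borel probability measures. A bar denotes the projection
$(i,j)\mapsto i$ onto rows, applied to letters, words, sequences or measures. We
write $\omega|n$ for the first $n$ letters of $\omega$, and $[w]$ for the
cylinder of a word $w$. For $w\in\D^n$ and $u\in\I^n$, the symbols $a_w,b_u$
denote products along the word and $S_w,f_w,g_u$ denote compositions. Put
$a_{\min}=\min a_{ij}$ and $b_{\max}=\max b_i$. Let $\Pi(\omega)$ be the point of
$\bigcap_nS_{\omega|n}([0,1]^2)$, and let $\Lambda=\Pi(\Sigma)$.

For $\mu\in\M$ let $h(\mu)$ and $h^v(\mu)$ be the entropies of $\mu$ and
$\bar\mu$, and let
\[
\lambda(\mu)=-\int\log a_{\omega_1}\,d\mu(\omega),\qquad
\lambda^v(\mu)=-\int\log b_{\bar\omega_1}\,d\mu(\omega).
\]
Thus $\lambda\ge\lambda^v>0$. The Ledrappier--Young dimension is the function on
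$\M$ given by
\begin{equation}\label{DLY}
D_{LY}=\frac{h}{\lambda}+\Big(\frac1{\lambda^v}-\frac1\lambda\Big)h^v
=\frac{h^v}{\lambda^v}+\frac{h-h^v}{\lambda}.
\end{equation}
Lalley and Gatzouras \cite{LG} showed that $\dimH\Lambda$ is the supremum of
$D_{LY}$ over Bernoulli measures.

For $\varphi\in C(\Sigma)$ put
$A_n\varphi=\frac1n\sum_{k=0}^{n-1}\varphi\circ\sigma^k$ and
\[
\Sigma^\varphi_\alpha=\{\omega\in\Sigma:A_n\varphi(\omega)\to\alpha\},\qquad
\Lambda^\varphi_\alpha=\Pi(\Sigma^\varphi_\alpha).
\]
The integrals $\int\varphi\,d\mu$, $\mu\in\M$, fill a compact interval
$[\alpha_{\min},\alpha_{\max}]$.

\begin{theorem}[Reeve \cite{Reeve}]\label{main}
For every Lalley--Gatzouras system, every $\varphi\in C(\Sigma)$ and every
$\alpha\in[\alpha_{\min},\alpha_{\max}]$,
\[
\dimH\Lambda^\varphi_\alpha
=\sup\Big\{D_{LY}(\mu):\mu\in\M,\ \int\varphi\,d\mu=\alpha\Big\}.
\]
Moreover, this quantity depends continuously on
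$\alpha\in[\alpha_{\min},\alpha_{\max}]$.
\end{theorem}

If the rectangles $S_{ij}([0,1]^2)$ are disjoint, then $\Pi$ conjugates $\sigma$
to the expanding map of $\Lambda$ with branches $S_{ij}^{-1}$, and the theorem
gives the Birkhoff spectrum of that repeller. We do not assume disjointness.

In \cite{Reeve} the lower bound follows Gelfert and Rams \cite{GR}. Fully
supported ergodic approximations to $\mu$ are glued together along a rapidly
growing sequence of times, chosen with the help of Egorov's theorem. Return times
are estimated in order to keep points away from the edges of approximate squares,
and degenerate digit sets are referred to \cite{Olsen}. We replace all of this by
one explicit product measure and an area count. Concatenating independent blocks
is a known device (see Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP}), and
so is applying the strong law to inhomogeneous product measures on self-affine
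sets (see Das and Simmons \cite{DS}).

The main change is in the upper bound. Reeve, adapting Bara\'nski
\cite{Baranski}, combines the digit frequencies of a point at two different times
into a probability vector, approximates it by a rational one, estimates the local
dimension of the resulting Bernoulli measure, and then passes to iterates of the
system. Frequencies also underlie the recent coverings of Barral and Brunet
\cite{BB}. We use no frequencies. We only ask whether the fibre over a row word
has similarity dimension at least $t$, and we show that such row words have
similarity dimension less than $s-t$ whenever $s$ exceeds the supremum in
Theorem \ref{main} (Lemma \ref{heavy}). A covering can then be written down at
once. We have not found this argument in the literature, but two of its
ingredients have precedents. The weights in Lemma \ref{heavy} are of the kind
used by Lalley and Gatzouras \cite{LG} and Luzia \cite{Luzia}. Choosing scales at
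which some quantity is nearly extremal along the orbit goes back to McMullen
\cite{McMullen} and is also done in \cite{LG,Baranski,Reeve}. The continuity
argument in Lemma \ref{continuity} is essentially Reeve's.

We quote only the following textbook facts.
\begin{itemize}
\item[(E)] \cite[Chapters 4, 6, 8]{Walters}. The invariant probability measures
of a full shift on a finite alphabet form a weak$^*$ compact convex set. On this
set the entropy $h(\mu)=\lim_k-\frac1k\sum_{|w|=k}\mu[w]\log\mu[w]$ is affine and
upper semicontinuous. Entropy does not increase under factor maps, and
$h(\mu,\sigma^n)=nh(\mu,\sigma)$.
\item[(K)] Kolmogorov's strong law \cite[Chapter IV, \S3]{Shiryaev}. If the
$X_k$ are independent, $0<N_k\uparrow\infty$ and
$\sum_k\operatorname{Var}(X_k)/N_k^2<\infty$, then
$N_K^{-1}\sum_{k\le K}(X_k-\E X_k)\to0$ almost surely.
\end{itemize}
We also use a standard consequence of uniform continuity. If $\var_n\psi$ is the
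largest oscillation of $\psi\in C(\Sigma)$ on a cylinder of length $n$, then
\begin{equation}\label{var}
\var_n(A_n\psi)\le\frac1n\sum_{k=1}^n\var_k\psi\longrightarrow0.
\end{equation}

Section \ref{dimsec} contains two general dimension estimates. Sections
\ref{lower} and \ref{upper} establish the two halves of Theorem \ref{main}, and
Section \ref{remarks} collects some comments on the method.

\section{Dimension lemmas}\label{dimsec}

We use the maximum norm on $\R^2$ and the approximate squares of
\cite{McMullen,LG}, indexed by their size. Given $\omega\in\Sigma$ and $0<r<1$,
let $l=l(\omega,r)$ and $n=n(\omega,r)$ be the least integers with
$a_{\omega|l}\le r$ and $b_{\bar\omega|n}\le r$. Since $a_{ij}\le b_i$, we have
\begin{equation}\label{stop}
1\le l\le n,\qquad a_{\min}r<a_{\omega|l}\le r,\qquad
a_{\min}r<b_{\bar\omega|n}\le r.
\end{equation}
Both $l$ and $n$ tend to infinity as $r\to0$. Define
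\begin{align*}
B_r(\omega)&=\{\tau\in\Sigma:\tau|l=\omega|l,\ \bar\tau|n=\bar\omega|n\},\\
\Delta_r(\omega)&=f_{\omega|l}([0,1])\times g_{\bar\omega|n}([0,1]),
\end{align*}
so that $\Pi(B_r(\omega))\subseteq\Delta_r(\omega)$.

\begin{lemma}\label{mass}
Let $\W$ be a Borel probability measure on $\Sigma$ and let $\W(Y)=1$. If
\[
\liminf_{r\to0}\frac{\log\W(B_r(\omega))}{\log r}\ge d
\]
for $\W$-almost every $\omega$, then $\dimH\Pi(Y)\ge d$.
\end{lemma}

\begin{proof}
Fix $r$, and let $(w,u)\ne(w',u')$ be two pairs of the form
$(\omega|l,\bar\omega|n)$. By the minimality of $l$ and $n$, neither of $u,u'$ is
a proper prefix of the other, and the same holds for $w,w'$. If $u\ne u'$, the
vertical sides of the corresponding rectangles therefore have disjoint interiors.
If $u=u'$, then $w$ and $w'$ first differ at two letters in the same row, so the
horizontal sides have disjoint interiors. By \eqref{stop} and a comparison of
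areas, a square of side $r$ meets at most $C=9/a_{\min}^2$ of these rectangles.

Let $0<s<d$. For some $m\ge2$ the set
\[
E=\{\omega\in Y:\W(B_r(\omega))\le r^s\text{ for all }r\le1/m\}
\]
has positive outer measure $\W^*(E)$. Cover $\Pi(E)$ by squares $U_k$ with sides
$r_k\le1/m$. Each $E\cap\Pi^{-1}U_k$ is covered by at most $C$ sets
$B_{r_k}(\omega)$ with $\omega\in E$. Hence $C\sum_kr_k^s\ge\W^*(E)>0$, and so
$\dimH\Pi(Y)\ge s$.
\end{proof}

\begin{lemma}\label{cantelli}
Let $s>0$ and $\sum_k(\operatorname{diam}U_k)^s<\infty$. The set of points that
lie in $U_k$ for infinitely many $k$ has Hausdorff dimension at most $s$.
\end{lemma}

\begin{proof}
Every tail of the sequence $(U_k)$ covers this set, and the tails of the series
tend to zero.
\end{proof}

\section{Proof of the lower bound}\label{lower}

Fix $\mu\in\M$ with $\int\varphi\,d\mu=\alpha$, and write
$h,h^v,\lambda,\lambda^v$ for its entropies and exponents. Choose independent
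random words $w_1,w_2,\dots$, where $w_k$ equals $w\in\D^k$ with probability
$\mu[w]$. Let $\W$ be the law of their concatenation $\omega=w_1w_2\cdots$.

Put $N_k=1+\dots+k$. Let $K(n)=\max\{k:N_k\le n\}$ be the number of complete
blocks in $\omega|n$. Then $0\le n-N_{K(n)}\le K(n)\le\sqrt{2n}$. Define
\[
H_n=-\sum_{k\le K(n)}\log\mu[w_k],\qquad
H^v_n=-\sum_{k\le K(n)}\log\bar\mu[\bar w_k].
\]

\begin{lemma}\label{slln}
Let $\psi\in C(\Sigma)$. For $\W$-almost every $\omega$,
\[
A_n\psi(\omega)\to\int\psi\,d\mu,\qquad H_n/n\to h,\qquad H^v_n/n\to h^v.
\]
\end{lemma}

\begin{proof}
Suppose that $X_k$ is a function of $w_k$ with $\E X_k^2=O(k^2)$ and
$\E X_k/k\to c$. Then $\sum_k\E X_k^2/N_k^2<\infty$ and
$N_K^{-1}\sum_{k\le K}\E X_k\to c$. Since $N_{K(n)}/n\to1$, (K) gives
\begin{equation}\label{law}
\frac1n\sum_{k\le K(n)}X_k\to c\quad\text{almost surely.}
\end{equation}

First take $X_k=k\max_{[w_k]}A_k\psi$, so that $|X_k|\le k\|\psi\|_\infty$. By
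\eqref{var}, $X_k$ differs from $kA_k\psi$ on $[w_k]$ by $o(k)$, uniformly. As
$\mu$ is invariant, $\E X_k=k\int\psi\,d\mu+o(k)$. As
$\sigma^{N_{k-1}}\omega\in[w_k]$, we also have
$nA_n\psi(\omega)=\sum_{k\le K(n)}X_k+o(n)$. So \eqref{law} gives the first
limit.

Next take $X_k=-\log\mu[w_k]\ge0$, so that $\E X_k/k\to h$. There are $(\#\D)^k$
words of length $k$, so $X_k>k\log\#\D+x$ with probability at most $e^{-x}$.
Hence $\E X_k^2=O(k^2)$, and \eqref{law} gives the second limit. The third
follows in the same way from $X_k=-\log\bar\mu[\bar w_k]$.
\end{proof}

\begin{lemma}\label{LB}
$\dimH\Lambda^\varphi_\alpha\ge D_{LY}(\mu)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{slln} to $\varphi$ and to the potentials
$\omega\mapsto\log a_{\omega_1}$ and $\omega\mapsto\log b_{\bar\omega_1}$. The
first gives $\W(\Sigma^\varphi_\alpha)=1$. By the other two and \eqref{stop}, for
almost every $\omega$ the integers $l=l(\omega,r)$ and $n=n(\omega,r)$ satisfy
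\[
\frac{l}{-\log r}\to\frac1\lambda,\qquad
\frac{n}{-\log r}\to\frac1{\lambda^v}\qquad\text{as }r\to0.
\]
Membership of $B_r(\omega)$ prescribes the blocks with index $k\le K(l)$, and the
projections of the blocks with index $K(l)<k\le K(n)$. By independence and Lemma
\ref{slln}, almost surely
\[
-\log\W(B_r(\omega))\ge H_l+H^v_n-H^v_l=l(h-h^v)+nh^v+o(n).
\]
Divided by $-\log r$, the right-hand side tends to $D_{LY}(\mu)$, by \eqref{DLY}.
Now apply Lemma \ref{mass} with $Y=\Sigma^\varphi_\alpha$.
\end{proof}

\section{Proof of the upper bound}\label{upper}

Let $F(\alpha)$ denote the supremum in Theorem \ref{main}.

\begin{lemma}\label{continuity}
\begin{enumerate}
\item[(i)] If $s>F(\alpha)$, there is $\epsilon>0$ such that $D_{LY}(\mu)<s$ for
all $\mu\in\M$ with $|\int\varphi\,d\mu-\alpha|\le\epsilon$.
\item[(ii)] $F$ is continuous on $[\alpha_{\min},\alpha_{\max}]$.
\end{enumerate}
\end{lemma}

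\begin{proof}
In the first expression in \eqref{DLY}, the coefficients of $h$ and $h^v$ are
continuous and non-negative. So $D_{LY}$ is upper semicontinuous by (E), and
$\{D_{LY}\ge s\}$ is compact. Its image under $\mu\mapsto\int\varphi\,d\mu$ is a
compact set that misses $\alpha$. This proves (i), and with it the upper
semicontinuity of $F$.

Let $\mu,\mu_-,\mu_+\in\M$ give $\varphi$ the integrals
$\alpha,\alpha_{\min},\alpha_{\max}$. Each $\beta\ne\alpha$ in
$[\alpha_{\min},\alpha_{\max}]$ is the integral of $\varphi$ against a measure
$\mu_\beta=(1-\theta)\mu+\theta\mu_\pm$, where $\theta\to0$ as $\beta\to\alpha$.
Since $h,h^v,\lambda,\lambda^v$ are affine,
$F(\beta)\ge D_{LY}(\mu_\beta)\to D_{LY}(\mu)$. Taking the supremum over $\mu$
shows that $F$ is lower semicontinuous.
\end{proof}

Fix $\alpha$ and $s>F(\alpha)\ge0$, and take $\epsilon$ from Lemma
\ref{continuity}(i). Let
\[
G_n=\{w\in\D^n:|A_n\varphi-\alpha|\le\epsilon\text{ throughout }[w]\}.
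\]
For $t\ge0$ and $u\in\I^n$ put
\[
Z_t(u)=\sum_{w\in G_n,\ \bar w=u}a_w^t,
\]
and call $u$ \emph{$t$-heavy} if $Z_t(u)\ge1$. The next lemma says that row words
with large fibres are scarce.

\begin{lemma}\label{heavy}
For all $n\ge1$ and $t\ge0$,
\[
\sum_{u\in\I^n\ t\text{-heavy}}b_u^{\,s-t}<1.
\]
In particular, no word is $t$-heavy when $t\ge s$.
\end{lemma}

\begin{proof}
Call the sum $Z$ and suppose that $Z\ge1$. For $t$-heavy $u\in\I^n$, and
$w\in G_n$ with $\bar w=u$, set
\[
Q_u=\frac{b_u^{\,s-t}}{Z},\qquad P_w=Q_u\,\frac{a_w^t}{Z_t(u)}.
\]
All other words get weight zero, and are omitted from the sums below. Then $P$ is
a probability vector on $G_n$ with projection $Q$, and on its support
\begin{equation}\label{weights}
Q_{\bar w}\le b_{\bar w}^{\,s-t},\qquad P_w/Q_{\bar w}\le a_w^t.
\end{equation}
Let $\nu$ be the $\sigma^n$-Bernoulli measure with weights $P$, and put
$\mu=\frac1n\sum_{k=0}^{n-1}\nu\circ\sigma^{-k}\in\M$. We have
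$\int\psi\,d\mu=\int A_n\psi\,d\nu$ for all $\psi\in C(\Sigma)$. Therefore
$|\int\varphi\,d\mu-\alpha|\le\epsilon$ and
\[
n\lambda(\mu)=-\sum_wP_w\log a_w,\qquad
n\lambda^v(\mu)=-\sum_wP_w\log b_{\bar w}.
\]
With respect to $\sigma^n$, the measures $\nu$ and $\nu\circ\sigma^{-k}$ are
factors of each other, through $\sigma^k$ and $\sigma^{n-k}$, so they have equal
entropy. By (E), $nh(\mu)=h(\mu,\sigma^n)=h(\nu,\sigma^n)$, and likewise for
$\bar\mu$ and $\bar\nu$. That is,
\[
nh(\mu)=-\sum_wP_w\log P_w,\qquad nh^v(\mu)=-\sum_wP_w\log Q_{\bar w}.
\]
Taking logarithms in \eqref{weights} and averaging against $P$ gives
\[
h^v(\mu)\ge(s-t)\lambda^v(\mu),\qquad h(\mu)-h^v(\mu)\ge t\lambda(\mu).
\]
Hence $D_{LY}(\mu)\ge(s-t)+t=s$, contrary to the choice of $\epsilon$.
\end{proof}

\begin{lemma}\label{UB}
$\dimH\Lambda^\varphi_\alpha\le s$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. For $t$ in the finite set
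$T=\{0,\delta,2\delta,\dots\}\cap[0,s)$, let $\Rt$ consist of the pairs $(w,u)$
with $w\in G_l$ and $u\in\I^n$, for some $1\le l\le n$, such that
\begin{enumerate}
\item[(a)] $u$ is $t$-heavy;
\item[(b)] $\bar w=u|l$, and $u|l$ is not $(t+\delta)$-heavy;
\item[(c)] $a_{\min}b_u<a_w\le b_u$.
\end{enumerate}
To such a pair we attach the rectangle $f_w([0,1])\times g_u([0,1])$, whose
diameter is $b_u$. By (c),
\[
b_u^{\,s+2\delta}=b_u^{\,\delta}\,b_u^{\,s-t}\,b_u^{\,t+\delta}
\le b_{\max}^{\,n\delta}\;b_u^{\,s-t}\,(a_w/a_{\min})^{t+\delta}.
\]
For fixed $u$ and $l$, the numbers $a_w^{t+\delta}$ add up to less than $1$, by
(b). There are $n$ choices of $l$. For fixed $n$, the numbers $b_u^{s-t}$ add up
to less than $1$, by (a) and Lemma \ref{heavy}. Thus
\begin{equation}\label{sum}
\sum_{(w,u)\in\Rt}b_u^{\,s+2\delta}
\le a_{\min}^{-t-\delta}\sum_{n\ge1}n\,b_{\max}^{\,n\delta}<\infty.
\end{equation}

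Now let $\omega\in\Sigma^\varphi_\alpha$. By \eqref{var}, for all large $n$ we
have $\omega|n\in G_n$, so that $\bar\omega|n$ is $0$-heavy. No word is $t$-heavy
for $t\ge s$. Hence there is a largest multiple $t$ of $\delta$ such that
$\bar\omega|n$ is $t$-heavy for infinitely many $n$, and $t\in T$. For each of
these $n$ put
\[
u=\bar\omega|n,\qquad l=l(\omega,b_u),\qquad w=\omega|l.
\]
Since $n(\omega,b_u)=n$, \eqref{stop} gives $l\le n$ and (c), while (a) holds by
the choice of $n$. Moreover $l\to\infty$ with $n$. So once $n$ is large,
$w\in G_l$, and (b) holds by the maximality of $t$. Then $(w,u)\in\Rt$, and its
rectangle $\Delta_{b_u}(\omega)$ contains $\Pi(\omega)$.

Every point of $\Lambda^\varphi_\alpha$ thus lies in the rectangles of infinitely
many pairs from $\bigcup_{t\in T}\Rt$. By \eqref{sum} and Lemma \ref{cantelli},
$\dimH\Lambda^\varphi_\alpha\le s+2\delta$, and $\delta$ was arbitrary.
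\end{proof}

Lemma \ref{LB} holds for every $\mu\in\M$ with $\int\varphi\,d\mu=\alpha$, and
Lemma \ref{UB} holds for every $s>F(\alpha)$. So
$\dimH\Lambda^\varphi_\alpha=F(\alpha)$, which is continuous by Lemma
\ref{continuity}(ii). This proves Theorem \ref{main}.

\section{Remarks}\label{remarks}

The dimension formula of Lalley and Gatzouras was not used, and it follows on
taking $\varphi=0$. Indeed, replacing $\mu$ by the Bernoulli measure with the
same one-letter marginal preserves $\lambda$ and $\lambda^v$, and decreases
neither $h$ nor $h^v$. By \eqref{DLY} it does not decrease $D_{LY}$.

For a Bedford--McMullen carpet with $\varphi=0$, Lemma \ref{heavy} can be seen
directly. Let $a_{ij}=a$, $b_i=b$ and $\kappa=\log b/\log a$. A word $u\in\I^n$
is $t$-heavy exactly when $b^{-nt}\le(m_{u_1}\cdots m_{u_n})^\kappa$. The sum in
the lemma is therefore at most $(b^s\sum_im_i^\kappa)^n$. This is less than $1$
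precisely when $s$ exceeds the value of $\dimH\Lambda$ found by McMullen
\cite{McMullen}.

Finally, the dimension formula in Theorem \ref{main} holds, with the same proof,
for continuous $\varphi:\Sigma\to\R^d$ and every $\alpha$ of the form
$\int\varphi\,d\mu$ with $\mu\in\M$. One applies Lemma \ref{slln} to each
coordinate and reads $|\cdot|$ as a norm in Section \ref{upper}. Only the proof
that $F$ is lower semicontinuous needs $d=1$.

\begin{thebibliography}{99}

\bibitem{Baranski}
K. Bara\'nski, \textit{Hausdorff dimension of the limit sets of some planar
geometric constructions}, Adv. Math. 210 (2007), 215--245.

\bibitem{BJKR}
B. B\'ar\'any, T. Jordan, A. K\"aenm\"aki and M. Rams, \textit{Birkhoff and
Lyapunov spectra on planar self-affine sets}, arXiv:1805.08004.

\bibitem{BB}
J. Barral and G. Brunet, \textit{Variational principles for Hausdorff and packing
dimensions of fractal percolation on self-affine sponges}, arXiv:2505.11721.

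\bibitem{BF}
J. Barral and D.-J. Feng, \textit{Weighted thermodynamic formalism and
applications}, arXiv:0909.4247.

\bibitem{BM}
J. Barral and M. Mensi, \textit{Multifractal analysis of Birkhoff averages on
`self-affine' symbolic spaces}, Nonlinearity 21 (2008), 2409--2425.

\bibitem{BS}
L. Barreira and B. Saussol, \textit{Variational principles and mixed multifractal
spectra}, Trans. Amer. Math. Soc. 353 (2001), 3919--3944.

\bibitem{DS}
T. Das and D. Simmons, \textit{The Hausdorff and dynamical dimensions of
self-affine sponges: a dimension gap result}, Invent. Math. 210 (2017), 85--134.

\bibitem{FFW}
A.-H. Fan, D.-J. Feng and J. Wu, \textit{Recurrence, dimension and entropy},
J. London Math. Soc. (2) 64 (2001), 229--244.

\bibitem{GR}
K. Gelfert and M. Rams, \textit{The Lyapunov spectrum of some parabolic systems},
Ergodic Theory Dynam. Systems 29 (2009), 919--940.

\bibitem{IKM}
J. Imbierski, C. Kalle and R. Mohammadpour, \textit{Birkhoff spectrum for
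diagonally self-affine sets and digit frequencies for GLS systems with
redundancy}, arXiv:2310.15265.

\bibitem{JJOP}
A. Johansson, T. Jordan, A. \"Oberg and M. Pollicott, \textit{Multifractal
analysis of non-uniformly hyperbolic systems}, Israel J. Math. 177 (2010),
125--144.

\bibitem{LG}
S. P. Lalley and D. Gatzouras, \textit{Hausdorff and box dimensions of certain
self-affine fractals}, Indiana Univ. Math. J. 41 (1992), 533--568.

\bibitem{Luzia}
N. Luzia, \textit{A variational principle for the dimension for a class of
non-conformal repellers}, Ergodic Theory Dynam. Systems 26 (2006), 821--845.

\bibitem{McMullen}
C. McMullen, \textit{The Hausdorff dimension of general Sierpi\'nski carpets},
Nagoya Math. J. 96 (1984), 1--9.

\bibitem{Olsen}
L. Olsen, \textit{Multifractal analysis of divergence points of deformed measure
theoretical Birkhoff averages}, J. Math. Pures Appl. (9) 82 (2003), 1591--1649.

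\bibitem{Reeve}
H. W. J. Reeve, \textit{Multifractal analysis for Birkhoff averages on
Lalley--Gatzouras repellers}, Fund. Math. 212 (2011), 71--93; arXiv:1008.0301.

\bibitem{Reeve2}
H. W. J. Reeve, \textit{Infinite non-conformal iterated function systems},
arXiv:1105.3137.

\bibitem{Shiryaev}
A. N. Shiryaev, \textit{Probability}, 2nd ed., Graduate Texts in Mathematics 95,
Springer, 1996.

\bibitem{Walters}
P. Walters, \textit{An Introduction to Ergodic Theory}, Graduate Texts in
Mathematics 79, Springer, 1982.

\end{thebibliography}
\end{document}
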